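\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Theoremx}{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Inseparable Degrees of Unirulings]{Inseparable Degrees of Unirulings and the Geography of Zariski Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give optimal lower bounds for the inseparable degree $q$ of a uniruling of a surface in characteristic $p$.
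A surface of degree $d$ in $\PP^3$ with Du~Val singularities requires $q\geq d-2$.
A surface with a fibration of genus $g<(p-1)/2$ satisfies $\chi(\OO)\leq g(q-1)+1$.
For $p\geq7$ we deduce the sharp bound $p_g\leq 2q-2$ for Horikawa surfaces and an improvement of Noether's inequality for Zariski surfaces.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth projective surface over an algebraically closed field $k$ of characteristic $p>0$.
A {\em uniruling} of $X$ is a dominant rational map $B\times\PP^1\dashrightarrow X$, where $B$ is a curve.
Its {\em inseparable degree} $q$ is that of the corresponding extension of function fields.
If $q=1$, then $X$ is birationally ruled and $p_g(X)=0$.

For $q>1$ this breaks down, as Zariski \cite{Za} discovered.
The surfaces birational to $z^p=f(x,y)$, now called {\em Zariski surfaces} \cite{BL}, have parametrizations by $\PP^2$ with $q=p$, and most of them are of general type.
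Further unirational surfaces include Shioda's Fermat surfaces \cite{Sh}, Katsura's elliptic surfaces \cite{Ka}, and the Horikawa surfaces of Liedtke and Sch\"utt \cite{LS}, whose geometric genus is unbounded in a fixed characteristic.

Each of these constructions bounds from above the least $q$ that works for a given surface.
We study the opposite problem: how inseparable does a uniruling have to be?
For $q=p$, this includes the question of which surfaces can be Zariski surfaces, and where these lie in the geography of surfaces of general type.
The standard obstructions to unirationality, such as Shioda's equality $\rho=b_2$, do not involve $q$.
We are not aware of earlier sharp bounds for either of the two classes treated here.

The first class consists of the surfaces in $\PP^3$.

\begin{Theoremx}
Let $X\subset\PP^3$ be a surface of degree $d$ with at worst Du~Val singularities.
If $X$ has a uniruling of inseparable degree $q$, then
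$$ d\,\leq\,q+2. $$
Equality occurs for every $p$ and every power $q$ of $p$.
\end{Theoremx}

For $q=1$ this is the classical bound $d\leq3$.
No genericity is assumed, and the separable degree of the uniruling is arbitrary.
In particular, Shioda's parametrization of the Fermat surface of degree $q+1$ has the least possible inseparable degree when $q\geq3$.

The second class consists of the surfaces with a fibration of small genus.

\begin{Theoremx}
Let $X$ have a fibration of genus $g\geq1$ and assume $p>2g+1$.
If $X$ has a uniruling of inseparable degree $q$, then
$$ \chi(\OO_X)\,\leq\,g(q-1)+1. $$
Equality occurs for all such $g$, $p$ and $q$.
For $p=2g+1\geq5$, there is no bound for $\chi(\OO_X)$, even if $q=p$.
\end{Theoremx}

For example, an elliptic Zariski surface in characteristic $p\geq5$ satisfies $\chi(\OO_X)\leq p$.

This has consequences for geography.
Minimal surfaces of general type satisfy Noether's inequality $K^2\geq2p_g-4$ in every characteristic \cite{Li1}.
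Those with $K^2\leq 2p_g-3$ are the {\em Horikawa surfaces}.

\begin{Theoremx}
If $p\geq7$, then a Horikawa surface with a uniruling of inseparable degree $q$ satisfies $p_g\leq2q-2$, and this is sharp for all $q\geq p$.
If $p\leq5$, then there are Horikawa surfaces of arbitrarily large geometric genus that are Zariski surfaces.
\end{Theoremx}

The case $p=2$ of the last assertion is due to Liedtke \cite{Li1}, \cite{Li2}.
For $p\geq7$, the slope of Noether's inequality improves once $q$ is bounded.
We set
$$ s(p)\,:=\,\max\left\{2,\;4-\frac{8}{p-1}\right\}. $$

\begin{Theoremx}
For every power $q\geq p$ of $p$ there is a constant $c(q)$ with the following property.
Let $X$ be a minimal surface of general type that is dominated by $\PP^2$ with inseparable degree at most $q$.
Then
\begin{enumerate}
\item $K_X^2\geq\min\{3,s(p)\}\cdot\chi(\OO_X)-c(q)$, and
\item $K_X^2\geq s(p)\cdot\chi(\OO_X)-c(q)$ if the canonical map is not birational.
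\end{enumerate}
The slope $s(p)$ in {\rm(2)} is optimal for all $p$, already for Zariski surfaces.
\end{Theoremx}

Thus the optimal slope for Zariski surfaces is $2$ if $p\leq5$ and $8/3$ if $p=7$.
For $p\geq11$ our answer is incomplete: we only show that it lies between $3$ and $s(p)$, see Remark \ref{rem:open}.

Our basic tool is the trace of $2$-forms.
Traces are a standard way to bound the degree of a map {\em from} $X$ to a rational variety, see Bastianelli, De~Poi, Ein, Lazarsfeld and Ullery \cite{BDELU}, and Chen and Stapleton \cite{CS} for positive characteristic.
A uniruling goes in the other direction.
However, it induces a purely inseparable map from a separable cover of $X$ to a ruled surface, and we take traces along this map.

\medskip
The plan of the article is as follows.

In Section \ref{sec:trace} we carry out the trace argument and apply it to embedded surfaces.

In Section \ref{sec:heights} we show that, in the tame range, a Frobenius base change lowers the height of an abelian variety over $k(t)$ by at most a factor of $5$.

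In Section \ref{sec:fibered} we combine these results to treat fibered surfaces and Horikawa surfaces, and we construct the extremal examples.

In Section \ref{sec:noether} we prove the improved Noether inequality.

\section{The trace and embedded surfaces}
\label{sec:trace}

In this section we bound the canonical system of a uniruled surface in terms of the inseparable degree.
Surfaces are smooth and projective over $k$ unless stated otherwise.
The only property of $B\times\PP^1$ that we use here is that it has no nonzero regular $2$-form.

\begin{Lemma}
\label{lem:trace}
Let $U\dashrightarrow X$ be a dominant rational map of surfaces of inseparable degree $q$, where $p_g(U)=0$.
Let $t\in k(X)$ be a function that is not a $p$-th power in $k(U)$.
Then there is no nonzero $2$-form $\omega$ on $X$ such that
$$ \omega,\;t\omega,\;\ldots,\;t^{q-1}\omega $$
are all regular.
\end{Lemma}

\begin{proof}
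Let $M$ be the separable closure of $k(X)$ in $k(U)$, and set $E:=k(U)^q$.
The extension $k(U)/M$ is purely inseparable of degree $q$, so $E\subseteq M$.
From $[k(U):E]=q^2$ we get $[M:E]=q$.
If $q>1$, then $t^{q/p}\notin E$, since $t$ is not a $p$-th power in $k(U)$.
Hence $1,t,\ldots,t^{q-1}$ is a basis of $M$ over $E$.

The field $E$ is the function field of the Frobenius twist $S:=U^{(q)}$, and $p_g(S)=p_g(U)=0$.
Let $\pi:Y'\to S$ be the normalization of $S$ in $M$.
Duality for the finite morphism $\pi$ identifies $\pi_*\omega_{Y'}$ with $\mathcal{H}om(\pi_*\OO_{Y'},\omega_S)$.
Evaluation at $1$ gives an $\OO_S$-linear map
$$ \Tr\,:\,\pi_*\omega_{Y'}\,\longrightarrow\,\omega_S, $$
which is nonzero at the generic point, whether or not $\pi$ is separable.

Suppose that $\omega$ exists.
Choose a resolution $Y\to Y'$ on which the map to $X$ is a morphism.
Since $Y\to X$ is separable, the forms $t^i\omega$ pull back to nonzero regular $2$-forms on $Y$.
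These define global sections of the reflexive sheaf $\omega_{Y'}$, and they form an $E$-basis of its generic stalk.
So one of them has nonzero trace, which contradicts $p_g(S)=0$.
\end{proof}

\begin{Theorem}
\label{thm:vanishing}
Let $H$ be a divisor on a surface $X$ such that the map defined by $|H|$ is generically finite and separable onto its image.
If $X$ has a uniruling of inseparable degree $q$, then
$$ H^0\big(X,\,\OO_X(K_X-(q-1)H)\big)\,=\,0. $$
\end{Theorem}

\begin{proof}
Let $U\dashrightarrow X$ be the uniruling.
If $k(X)\subseteq k(U)^p$, we replace $U$ by $U^{(p)}$.
This divides $q$ by $p^2$, which strengthens the assertion because $|H|\neq\emptyset$.
We may therefore assume $k(X)\not\subseteq k(U)^p$.

Let $F\subseteq k(X)$ be the field generated over $k$ by ratios of sections of $\OO_X(H)$.
Separability gives $k(X)=F\cdot k(X)^p$.
Hence some ratio $t=s_1/s_0$ is not a $p$-th power in $k(U)$.
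If $\eta$ were a nonzero section of $\OO_X(K_X-(q-1)H)$, then $\omega=\eta s_0^{q-1}$ would contradict Lemma \ref{lem:trace}.
\end{proof}

\begin{Corollary}
\label{cor:ci}
Let $X\subset\PP^N$ be a complete intersection surface of multidegree $(d_1,\ldots,d_{N-2})$ with at worst Du~Val singularities.
If $X$ has a uniruling of inseparable degree $q$, then $\sum d_i\leq q+N-1$.
In particular, a surface of degree $d$ in $\PP^3$ satisfies $d\leq q+2$.
\end{Corollary}

\begin{proof}
On the minimal resolution, the canonical class is $(\sum d_i-N-1)H$, where $H$ is the pull-back of a hyperplane.
Theorem \ref{thm:vanishing} gives $\sum d_i-N-1\leq q-2$.
\end{proof}

In particular, for fixed $p$, only finitely many multidegrees with all $d_i\geq2$ occur for Zariski surfaces.

Next, we show that the bound is attained in $\PP^3$.
The dimension count below is the usual one for generic inseparable covers, compare \cite[Section V.5]{Ko} and \cite[Section 2]{Li2}.

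\begin{Proposition}
\label{prop:sharp}
Let $q\geq p$ be a power of $p$.
Let $a(x_0,x_1,x_2)$ define a smooth conic, and let $b(x_0,x_1,x_2)$ be a general form of degree $q+2$.
Then the surface
$$ X\,=\,\{\,z^q a+b=0\,\}\,\subset\,\PP^3 $$
has only Du~Val singularities, and there is a purely inseparable dominant map $\PP^2\dashrightarrow X$ of degree $q$.
\end{Proposition}

\begin{proof}
The point $x_0=x_1=x_2=0$ is a singularity of type $A_1$.
The curves $a=0$ and $b=0$ meet transversally, so $z^q\,da+db$ does not vanish at the other points of $X$ with $a=0$.
These points are therefore smooth.

Near a point $P\in\PP^2$ with $a(P)\neq0$, the surface is given by $z^q=\varphi$, where $\varphi=-b/a$ in affine coordinates.
As $b$ varies, $\varphi$ runs through all of $\OO_{\PP^2,P}/\mathfrak m_P^3$.
It is a condition of codimension $3$ that the linear part of $\varphi$ vanishes and its quadratic part is the square of a linear form.
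So for general $b$ this happens at no point $P$.
At a critical point we can then write $\varphi=\varphi(P)+uv$ in formal coordinates, and $X$ has a singularity of type $A_{q-1}$.

Finally, $k(X)$ has degree $q$ over $k(\PP^2)$ and is contained in the rational function field $k(\PP^2)^{1/q}$, which has degree $q^2$ over $k(\PP^2)$.
\end{proof}

For $q=1$, the bound is attained by cubic surfaces.
This proves the first theorem of the introduction.

\begin{Example}[Shioda \cite{Sh}]
The Fermat surface of degree $q+1$ is projectively equivalent to the surface with affine equation $y^q+y+u^qv+uv^q=0$.
With $w=u^{1/q}$ and $r=y+wv$, this becomes $r^q+r+(w^{q^2}-w)v=0$.
Hence $k(w,r)$ is a purely inseparable extension of degree $q$ of its function field.
By Corollary \ref{cor:ci}, every uniruling has inseparable degree at least $q-1$.
If $q\geq3$, the minimum is therefore exactly $q$.
\end{Example}

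\section{Heights under Frobenius base change}
\label{sec:heights}

We want to apply Lemma \ref{lem:trace} to a coordinate $t$ on the base of a fibration.
This may be a $p$-th power on the ruled surface, in which case the lemma only applies after a Frobenius base change.
In this section we control the effect of that base change.

Let $A$ be an abelian variety of dimension $g\geq1$ over $K=k(t)$, with N\'eron model $\cA\to\PP^1$.
Its {\em height} is
$$ h(A)\,:=\,-\deg\Lie(\cA). $$
We write $\{x\}$ for the fractional part of a real number $x$, and $\|x\|$ for its distance to the nearest integer.

\begin{Lemma}
\label{lem:mean}
For every $d\geq2$, the mean of $\|a/d\|$ over $a\in(\ZZ/d\ZZ)^\times$ is at least $1/6$.
\end{Lemma}

\begin{proof}
Let $\phi$ be Euler's function.
The cases with $\phi(d)\leq4$ are
$$
\begin{array}{c|cccccccc}
d&2&3&4&5&6&8&10&12\\ \hline
\text{mean}&1/2&1/3&1/4&3/10&1/6&1/4&1/5&1/4
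\end{array}
$$
so we may assume $\phi(d)\geq6$.

We claim that $u(x):=1-\cos2\pi x$ is at most $5x$ on $[0,\frac12]$.
On $[0,\frac14]$, convexity gives $u(x)\leq4x$.
On $[\frac14,\frac25]$, we have $u(x)\leq1+2\pi(x-\frac14)$, and this linear function is at most $5x$ at both end points.
For $x\geq\frac25$ we use $u(x)\leq2$.

The sum of the primitive $d$-th roots of unity is $0$ or $\pm1$.
Hence the mean of $u(a/d)$ is at least $1-1/\phi(d)\geq5/6$, and the lemma follows from the claim.
\end{proof}

\begin{Proposition}
\label{prop:height}
Assume that $A$ is principally polarized and that $p>2g+1$.
Let $K'=k(t^{1/p^j})$ for some $j\geq0$.
Then
$$ h(A)\,\leq\,5\,h(A_{K'}). $$
\end{Proposition}

\begin{proof}
Note that $p\geq5$.
Over the Galois extension $L:=K(A[3])$, the abelian variety has semistable reduction everywhere.
Elements of inertia act on the Tate module $T_3A$ with integral characteristic polynomials of degree $2g$.
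For both facts, see \cite[Expos\'e IX, Section 4]{SGA}.
Since $p-1>2g$, no element acts with order $p$.
Thus $L/K$ is tamely ramified.

Let $\cA_L$ be the N\'eron model over the smooth projective curve with function field $L$.
We set
$$ h_{\rm st}\,:=\,-\frac{\deg\Lie(\cA_L)}{[L:K]}. $$
The Hodge bundle of a semiabelian scheme over a complete curve has nonnegative degree \cite[Chapter V.2]{FC}, so $h_{\rm st}\geq0$.

Fix a point $v\in\PP^1$ and a place $w$ of $L$ above it.
The inertia group at $w$ is cyclic of order $n$ prime to $p$.
Choose a generator $\gamma$ and a uniformizer $\pi$ of the completed local ring such that $\gamma\pi=\zeta\pi$, where $\zeta\in k$ is a primitive $n$-th root of unity.
The completed stalk $\Lambda$ of $\Lie(\cA_L)$ at $w$ has a basis $e_1,\ldots,e_g$ with
$$ \gamma e_i\,=\,\zeta^{-a_i}e_i,\qquad 0\leq a_i<n. $$
By Edixhoven's theorem \cite[Theorem 4.2]{Ed}, the N\'eron model at $v$ is the scheme of fixed points of $\gamma$ on the Weil restriction of the N\'eron model at $w$.
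So the completed stalk of $\Lie(\cA)$ at $v$ is $\Lambda^\gamma$, which has the basis $\pi^{a_i}e_i$.
Writing $\alpha_{v,i}:=a_i/n$ and comparing degrees, we find
\begin{equation}
\label{eq:h}
h(A)\,=\,h_{\rm st}+\sum_v\sum_{i=1}^g\alpha_{v,i}.
\end{equation}

We apply the same argument to $LK'/K'$.
The identity component of a semistable N\'eron model commutes with base change, so $h_{\rm st}$ is multiplied by $p^j$, and we may keep the basis $e_i$.
The new uniformizer is $\pi^{1/p^j}$, on which $\gamma$ acts by $\zeta^{1/p^j}$.
Therefore
\begin{equation}
\label{eq:hprime}
h(A_{K'})\,=\,p^jh_{\rm st}+\sum_v\sum_{i=1}^g\{p^j\alpha_{v,i}\}.
\end{equation}

It remains to compare the local terms, and we drop $v$ from the notation.
The identity component of the fiber of $\cA_L$ at $w$ is an extension of an abelian variety $A_0$ by a torus $T$, and $\gamma$ acts on both.
The characteristic polynomial of $\gamma$ on $\Lie(T)$ is the reduction of its characteristic polynomial on the cocharacter lattice.
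The abelian variety $A_0$ inherits a $\gamma$-invariant principal polarization.
Hence the eigenvalues of $\gamma$ on $H^1_{\rm dR}(A_0)$ are those on $\Lie(A_0)$ together with their inverses.
Its characteristic polynomial on $H^1_{\rm dR}(A_0)$ is the reduction of the integral characteristic polynomial of the endomorphism $\gamma$ of $A_0$.

Both integral polynomials are products of cyclotomic polynomials of orders dividing $n$.
So the multiset $\{\pm\alpha_1,\ldots,\pm\alpha_g\}$ in $\QQ/\ZZ$ is a union of blocks, each consisting of all elements of some exact order $d\mid n$.
In particular, it is stable under multiplication by $p$.
Let $m$ be the number of indices $i$ with $\alpha_i\neq0$.
Lemma \ref{lem:mean} gives $\sum\|\alpha_i\|\geq m/6$, and thus
$$
\sum_i\alpha_i\,\leq\,m-\sum_i\|\alpha_i\|\,\leq\,\frac{5m}{6},
\qquad
\sum_i\{p^j\alpha_i\}\,\geq\,\sum_i\|p^j\alpha_i\|\,\geq\,\frac m6.
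$$
The assertion now follows from \eqref{eq:h} and \eqref{eq:hprime}.
\end{proof}

\begin{Remark}
The constant $5$ cannot be lowered.
If $p\equiv5\bmod 6$ and $f(t)$ is a separable sextic, then $y^2=x^3+f(t)^5$ has height $5$ over $k(t)$ and height $1$ over $k(t^{1/p})$.
Elliptic surfaces that become rational after an inseparable base change were studied by Katsura \cite{Ka}.
\end{Remark}

\section{Fibered surfaces and Horikawa surfaces}
\label{sec:fibered}

In this section we prove the bound for fibered surfaces and show that it is optimal.
A {\em fibration of genus $g$} is a morphism $f$ from a surface onto a smooth curve with $f_*\OO=\OO$, whose fibers have arithmetic genus $g$.
Its generic fiber is regular and geometrically integral \cite[Chapter 7]{Ba}.
If $p>2g+1$, then the generic fiber is smooth by Tate's theorem on genus change \cite{Ta}.

Suppose that $f:X\to\PP^1$ has a smooth generic fiber with Jacobian $A$.
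By a theorem of Liu, Lorenzini and Raynaud \cite[Theorem 3.1]{LLR}, the kernel and the cokernel of the natural map $R^1f_*\OO_X\to\Lie(\cA)$ have the same finite length.
The Leray spectral sequence then gives
\begin{equation}
\label{eq:chi}
\chi(\OO_X)\,=\,1-\chi(\Lie(\cA))\,=\,h(A)-g+1.
\end{equation}

\begin{Theorem}
\label{thm:fibered}
Let $X$ be a surface with a fibration of genus $g\geq1$, where $p>2g+1$.
If $X$ has a uniruling of inseparable degree $q$, then
$$ \chi(\OO_X)\,\leq\,g(q-1)+1. $$
\end{Theorem}

\begin{proof}
Let $U\dashrightarrow X$ be the uniruling.
The general fiber is smooth and not rational, so the rational curves covering $X$ dominate the base.
Hence the base is $\PP^1$.
Let $t$ be a coordinate on it, and let $A$ be the Jacobian of the generic fiber.
By \eqref{eq:chi}, we have to show $h(A)\leq gq$.

Let $j$ be maximal such that $s:=t^{1/p^j}$ lies in $k(U)$.
Let $f':X'\to\PP^1$ be a smooth projective model of the base change of the fibration to $k(s)$.
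Since the generic fiber is geometrically integral, $k(X')=k(X)(s)$ is purely inseparable of degree $p^j$ over $k(X)$.
So the uniruling factors through a map $U\dashrightarrow X'$ of inseparable degree $q'=q/p^j$.
By construction, $s$ is not a $p$-th power in $k(U)$.

Write $f'_*\omega_{X'}\cong\bigoplus_{i=1}^g\OO_{\PP^1}(a_i)$.
A summand with $a_i\geq q'-1$ would provide nonzero regular forms $\omega,s\omega,\ldots,s^{q'-1}\omega$ on $X'$, which Lemma \ref{lem:trace} excludes.
Hence $p_g(X')\leq g(q'-1)$.
Using $\chi(\OO_{X'})\leq p_g(X')+1$ and \eqref{eq:chi} for $X'$, we obtain
$$ h(A_{k(s)})\,\leq\,gq'. $$
If $j=0$, this is the assertion.
If $j\geq1$, then Proposition \ref{prop:height} and $p\geq5$ give $h(A)\leq5gq'\leq gq$.
\end{proof}

\subsection*{Extremal examples}
Our examples are Frobenius pull-backs of rational surfaces, which is the classical source of unirational surfaces, see for instance \cite{Ka} and \cite{LS}.
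Let $p$ be odd, and let $u,v$ be coordinates on $\PP^1\times\PP^1$.

\begin{Lemma}
\label{lem:branch}
Let $D=\{\varphi(u,v)=0\}$ be a general curve of bidegree $(m,n)$, where $m\geq1$ and $n\geq2$.
Let $D_q=\{\varphi(x^q,v)=0\}$ for a power $q\geq p$ of $p$.
Then $D_q$ has only singularities of type $A_{q-1}$, and it meets the line $x=\infty$ transversally.
\end{Lemma}

\begin{proof}
The curve $D$ is smooth and transversal to $u=\infty$.
Meeting a line $u=\mathrm{const}$ with multiplicity at least $3$ at a given point imposes three linear conditions on $\varphi$.
So this happens nowhere for general $\varphi$.
Where $D$ is transversal to such a line, $D_q$ is smooth and transversal to the corresponding line $x=\mathrm{const}$.
At the remaining points, $D$ is given by $u-u_0=w^2$ for a formal coordinate $w$ on the $v$-line.
There $D_q$ is given by $(x-u_0^{1/q})^q=w^2$.
\end{proof}

Consider a double cover of $\PP^1\times\PP^1$ branched along a curve of bidegree $(2a,2b)$ with singularities of type $A$, where $a,b\geq1$.
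Its minimal resolution satisfies
\begin{equation}
\label{eq:double}
K^2=4(a-2)(b-2),\qquad p_g=(a-1)(b-1),\qquad \chi(\OO)=p_g+1.
\end{equation}
If $a,b\geq3$, it is minimal of general type, and its canonical map factors through the double cover.

\begin{Example}
\label{ex:one}
Take $(m,n)=(2,2g+2)$, and let $X$ be the minimal resolution of the double cover branched along $D_q$.
Projection to the $x$-line is a fibration of genus $g$, and
$$ \chi(\OO_X)=g(q-1)+1,\qquad K_X^2=4(g-1)(q-2). $$
The surface $S$ given by $y^2=\varphi(u,v)$ is a conic bundle over the $v$-line, and hence rational.
Since $k(X)=k(S)(u^{1/q})$ has index $q$ in $k(S)^{1/q}$, there is a purely inseparable dominant map $\PP^2\dashrightarrow X$ of degree $q$.
So Theorem \ref{thm:fibered} is sharp.
For $q=1$ one takes $S$ itself.
\end{Example}

\begin{Example}
\label{ex:two}
Let $p\geq5$ and $(m,n)=(1,2b)$ with $b\geq3$.
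Let $X$ be the minimal resolution of the double cover branched along $D_p+\{x=\infty\}$.
Its affine equation $y^2=\varphi(x^p,v)$ is linear in $x^p$, so $X$ is a Zariski surface.
Projection to the $v$-line is a fibration of genus $(p-1)/2$, and
$$ \chi(\OO_X)=\frac{(p-1)(b-1)}{2}+1,\qquad K_X^2=2(p-3)(b-2). $$
Letting $b$ grow, we see that the assumption $p>2g+1$ in Theorem \ref{thm:fibered} cannot be weakened to $p\geq2g+1$.
\end{Example}

\begin{Theorem}
\label{thm:horikawa}
If $p\geq7$, then a Horikawa surface with a uniruling of inseparable degree $q$ satisfies $p_g\leq2q-2$, and equality occurs for all $q\geq p$.
If $p\leq5$, then there are Horikawa surfaces of arbitrarily large geometric genus that are Zariski surfaces.
\end{Theorem}

\begin{proof}
Let $p\geq7$.
Since $X$ is of general type, we have $q\geq7$, and so we may assume $p_g\geq7$.
By Liedtke's classification \cite[Section 3]{Li2}, such a Horikawa surface satisfies $h^1(\OO_X)=0$, and it is birational to a double cover of a Hirzebruch surface whose ruling induces a fibration of genus $2$.
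Theorem \ref{thm:fibered} gives $p_g=\chi(\OO_X)-1\leq2q-2$.
Example \ref{ex:one} with $g=2$ has $p_g=2q-2$ and $K^2=2p_g-4$.

For $p=5$ we use Example \ref{ex:two}, and for $p=3$ we use Example \ref{ex:one} with $q=3$ and large $g$.
In both cases $K^2=2p_g-4$.
For $p=2$, there are Horikawa surfaces of arbitrarily large geometric genus whose canonical map is purely inseparable of degree $2$ onto a rational surface \cite[Section 3]{Li2}.
These are Zariski surfaces.
\end{proof}

\section{Noether's inequality for bounded inseparable degree}
\label{sec:noether}

In this section we prove the last theorem of the introduction.
We first find a fibration of bounded genus, and then distinguish whether its genus is below $(p-1)/2$ or not.

We use Clifford's theorem for integral Gorenstein curves \cite[Appendix]{EKS}: an invertible sheaf with $h^0>0$ and $h^1>0$ has degree at least $2(h^0-1)$.
Over the complex numbers, results of the following kind go back to Xiao \cite{Xi2}.

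\begin{Proposition}
\label{prop:pencil}
For every $\varepsilon>0$ there are constants $n_0$ and $g_0$ with the following property.
Let $X$ be a unirational minimal surface of general type whose canonical map is not birational.
If $p_g\geq n_0$ and $K_X^2\leq(4-\varepsilon)p_g$, then $X$ has a fibration over $\PP^1$ of genus at most $g_0$.
\end{Proposition}

\begin{proof}
Write $n=p_g$, which we assume to be large in terms of $\varepsilon$, and set $r=\lfloor32/\varepsilon\rfloor$.
We first construct a dominant rational map $\psi$ from $X$ to a curve such that any
$$ a\,:=\,\left\lfloor\frac{n-1}{r+1}\right\rfloor $$
general fibers of $\psi$ are contained in a canonical divisor.
If the canonical image $\Sigma\subseteq\PP^{n-1}$ is a curve, we take the canonical map itself.

Assume that $\Sigma$ is a surface, of degree $e$.
The canonical map has degree at least $2$, so
$$ n-2\,\leq\,e\,\leq\,\tfrac12K_X^2\,\leq\,(2-\tfrac\varepsilon2)\,n. $$
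Let $S\to\Sigma$ be a resolution, and let $H\subset S$ be the pull-back of a general hyperplane section.
This is an integral curve by Bertini's theorem \cite[Th\'eor\`eme I.6.10]{Jo}, and $h^0(\OO_H(H))\geq n-1$.
Since $e<2n-4$, Clifford's theorem shows $h^1(\OO_H(H))=0$.
Riemann--Roch then gives $p_a(H)\leq e-n+2$, and by adjunction
$$ -K_S\cdot H\,=\,e+2-2p_a(H)\,\geq\,2n-e-2\,\geq\,\varepsilon n/4. $$
In particular, $S$ is birationally ruled.
Being unirational, it is rational.

By the bend-and-break theorem of Miyaoka and Mori \cite[Theorem II.5.8]{Ko}, every point of $H$ lies on a rational curve $R$ with
$$ H\cdot R\,\leq\,\frac{4H^2}{-K_S\cdot H}\,\leq\,\frac{32}{\varepsilon}. $$
Varying $H$, we obtain infinitely many integral curves $R$ with $0<H\cdot R\leq r$.
They are strict transforms of curves of bounded degree on $\Sigma$, so they lie in finitely many numerical classes.
As $S$ is rational, two of them are linearly equivalent.
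The Hodge index theorem gives $R^2\leq r^2/e<1$.
Hence these two curves span a pencil without base points, whose general member is integral.
The image in $\Sigma$ of such a member spans a linear space of dimension at most $r$.
So any $a$ general members lie in a hyperplane, and we let $\psi$ be the map to $\PP^1$ induced by this pencil.

In both cases, resolve the indeterminacy of $\psi$ and take the Stein factorization.
Its base is $\PP^1$, because $X$ is unirational.
We obtain a pencil on $X$ with integral general member $F$ such that $K_X-aF$ is linearly equivalent to an effective divisor.
Since $K_X$ is nef, $K_X\cdot F\leq K_X^2/a\leq4n/a$, which is bounded in terms of $\varepsilon$.
From $K_X^2\geq2n-4$ and the Hodge index theorem we get $F^2=0$.
So the pencil is a fibration of genus $1+\frac12K_X\cdot F$.
\end{proof}

The next inequality is a case of the relative Noether inequality of Yuan and Zhang \cite{YZ}.
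We include a short proof by Xiao's method \cite{Xi1}, since we need it for fibrations whose general fiber may be singular.

\begin{Lemma}
\label{lem:xiao}
Let $X$ be a minimal surface of general type with a fibration $f:X\to\PP^1$ of genus $g$.
Then
$$ K_X^2\,\geq\,\left(4-\frac4g\right)(p_g-g). $$
\end{Lemma}

\begin{proof}
We have $g\geq2$ and may assume $p_g>0$.
Let $\OO(a_1),\ldots,\OO(a_r)$ be the summands of $f_*\omega_X$ of nonnegative degree, where $a_1\geq\cdots\geq a_r$.
Set $a_i=0$ for $i>r$.
Then $\sum a_i=p_g-r\geq p_g-g$.

For $i\leq r$, the first $i$ summands generate a subsheaf of $\omega_X$.
Pass to a blow-up of $X$ on which all these subsheaves become invertible.
Denote by $K$ the pull-back of $K_X$ and by $F$ a general fiber.
Then
$$ K\,\sim\,N_i+Z_i+a_iF,\qquad Z_1\geq\cdots\geq Z_r\geq0, $$
where $|N_i|$ has no base points.
Set $N_{r+1}=K$ and $Z_{r+1}=0$, and let $d_i=N_i\cdot F$.
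Clifford's theorem on $F$ gives $d_i\geq2i-2$ for $i\leq r$, and $d_{r+1}=2g-2$.
Since all $N_i$ are nef, we have
\begin{equation}
\label{eq:xiao}
N_j^2-N_i^2\,=\,(N_i+N_j)(N_j-N_i)\,\geq\,(d_i+d_j)(a_i-a_j)
\end{equation}
for $i<j\leq r+1$.
For $i\leq r$, the sum $d_i+d_{i+1}$ is at least $4i-2$ if $i<g$, and at least $4g-4$ if $i=g$.
Adding \eqref{eq:xiao} for consecutive indices yields
$$ K^2\,\geq\,4\sum a_i-2(a_1+a_g). $$
If we use only the indices $1,r+1$ when $r<g$, and only $1,g,g+1$ when $r=g$, we obtain instead
$$ K^2\,\geq\,(2g-2)(a_1+a_g). $$
Together, these give $\frac{g}{g-1}K^2\geq4\sum a_i$.
\end{proof}

Recall that $s(p)=\max\{2,\,4-8/(p-1)\}$.

\begin{Theorem}
\label{thm:noether}
For every power $q\geq p$ of $p$ there is a constant $c(q)$ such that every minimal surface $X$ of general type that is dominated by $\PP^2$ with inseparable degree at most $q$ satisfies
\begin{enumerate}
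\item $K_X^2\geq\min\{3,s(p)\}\cdot\chi(\OO_X)-c(q)$, and
\item $K_X^2\geq s(p)\cdot\chi(\OO_X)-c(q)$ if the canonical map is not birational.
\end{enumerate}
There are minimal Zariski surfaces of general type with non-birational canonical map and unbounded $\chi(\OO_X)$ for which $K_X^2-s(p)\chi(\OO_X)$ is constant.
\end{Theorem}

\begin{proof}
We use $\chi(\OO_X)\leq p_g+1$ throughout.
For $p\leq5$, both inequalities follow from Noether's inequality \cite[Theorem 2.1]{Li1}, and the examples are the surfaces with $K^2=2p_g-4$ from the proof of Theorem \ref{thm:horikawa}.
So let $p\geq7$.
If the canonical map is birational, then Castelnuovo's inequality $K_X^2\geq3p_g-7$ holds in every characteristic \cite[Section 1]{Li2}.
Hence (1) follows from (2).

Let $n_0$ and $g_0$ be the constants of Proposition \ref{prop:pencil} for $\varepsilon=8/(p-1)$.
If $p_g<n_0$ or $K_X^2>s(p)p_g$, then (2) holds for any $c(q)\geq4n_0$.
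Otherwise, $X$ has a fibration over $\PP^1$ of genus $g$ with $2\leq g\leq g_0$.
If $g<(p-1)/2$, then Theorem \ref{thm:fibered} gives $\chi(\OO_X)\leq g_0q$, and (2) holds for any $c(q)\geq4g_0q$.
If $g\geq(p-1)/2$, then $4-4/g\geq s(p)$, and Lemma \ref{lem:xiao} gives
$$ K_X^2\,\geq\,s(p)\,p_g-4(g-1)\,\geq\,s(p)\,\chi(\OO_X)-4g_0. $$
This proves (2).

Finally, the surfaces of Example \ref{ex:two} satisfy $K_X^2=s(p)\chi(\OO_X)-s(p)-2(p-3)$.
\end{proof}

\begin{Remark}
\label{rem:open}
The constant has to depend on $q$, as the Horikawa surfaces of Example \ref{ex:one} show.
For $p\geq11$, we have not proved (2) for surfaces with birational canonical map.
The only missing step is Proposition \ref{prop:pencil} for such surfaces, since the rest of the argument applies to any fibration of bounded genus.
\end{Remark}

\begin{thebibliography}{BDELU}

\bibitem[Ba]{Ba} L.~B\u{a}descu, {\it Algebraic Surfaces}, Universitext, Springer (2001).

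\bibitem[BDELU]{BDELU} F.~Bastianelli, P.~De~Poi, L.~Ein, R.~Lazarsfeld, B.~Ullery, {\it Measures of irrationality for hypersurfaces of large degree}, Compos. Math. 153, 2368--2393 (2017).

\bibitem[BL]{BL} P.~Blass, J.~Lang, {\it Zariski Surfaces and Differential Equations in Characteristic $p>0$}, Marcel Dekker (1987).

\bibitem[CS]{CS} N.~Chen, D.~Stapleton, {\it Fano hypersurfaces with arbitrarily large degrees of irrationality}, Forum Math. Sigma 8 (2020), arXiv:1908.02803.

\bibitem[Ed]{Ed} B.~Edixhoven, {\it N\'eron models and tame ramification}, Compositio Math. 81, 291--306 (1992).

\bibitem[EKS]{EKS} D.~Eisenbud, J.~Koh, M.~Stillman, {\it Determinantal equations for curves of high degree}, Amer. J. Math. 110, 513--539 (1988).

\bibitem[FC]{FC} G.~Faltings, C.-L.~Chai, {\it Degeneration of Abelian Varieties}, Springer (1990).

\bibitem[Jo]{Jo} J.-P.~Jouanolou, {\it Th\'eor\`emes de Bertini et Applications}, Progr. Math. 42, Birkh\"auser (1983).

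\bibitem[Ka]{Ka} T.~Katsura, {\it Unirational elliptic surfaces in characteristic $p$}, T\^ohoku Math. J. 33, 521--553 (1981).

\bibitem[Ko]{Ko} J.~Koll\'ar, {\it Rational Curves on Algebraic Varieties}, Springer (1996).

\bibitem[Li1]{Li1} C.~Liedtke, {\it Algebraic surfaces of general type with small $c_1^2$ in positive characteristic}, Nagoya Math. J. 191, 111--134 (2008).

\bibitem[Li2]{Li2} C.~Liedtke, {\it The canonical map and Horikawa surfaces in positive characteristic}, Int. Math. Res. Not. (2013), arXiv:1004.1684.

\bibitem[LS]{LS} C.~Liedtke, M.~Sch\"utt, {\it Unirational surfaces on the Noether line}, Pacific J. Math. 239, 343--356 (2009).

\bibitem[LLR]{LLR} Q.~Liu, D.~Lorenzini, M.~Raynaud, {\it N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. 157, 455--518 (2004).

\bibitem[SGA7]{SGA} A.~Grothendieck, {\it Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer (1972).

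\bibitem[Sh]{Sh} T.~Shioda, {\it An example of unirational surfaces in characteristic $p$}, Math. Ann. 211, 233--236 (1974).

\bibitem[Ta]{Ta} J.~Tate, {\it Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. 3, 400--406 (1952).

\bibitem[Xi1]{Xi1} G.~Xiao, {\it Fibered algebraic surfaces with low slope}, Math. Ann. 276, 449--466 (1987).

\bibitem[Xi2]{Xi2} G.~Xiao, {\it Hyperelliptic surfaces of general type with $K^2<4\chi$}, Manuscripta Math. 57, 125--148 (1987).

\bibitem[YZ]{YZ} X.~Yuan, T.~Zhang, {\it Relative Noether inequality on fibered surfaces}, Adv. Math. 259, 89--115 (2014).

\bibitem[Za]{Za} O.~Zariski, {\it On Castelnuovo's criterion of rationality $p_a=P_2=0$ of an algebraic surface}, Illinois J. Math. 2, 303--315 (1958).

\end{thebibliography}
\end{document}
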